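# The polaron confined in one dimension: two-sided energy bounds at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state energy $E(\alpha)$ of the one-dimensional large optical polaron is enclosed between explicit bounds. We prove that $E\ge-\alpha^2/3-3/2$ for all $\alpha$ and that $E\le-\alpha^2/3-5/6$ for $\alpha\ge1.9$. The generalized Gaussian upper bound is lowered by an explicit amount at every nonzero coupling. The lower bounds follow from a three-point inequality for reversible Markov processes and extend to higher dimensions. They show that in one, two and three dimensions the exact binding energy never exceeds Feynman's variational value by more than 15 percent. Two-sided bounds on the number of virtual phonons are also obtained.

PACS numbers: 71.38.Fp; 63.20.kd; 02.50.Ga

## 1. Introduction

An electron that moves along a line and is coupled to dispersionless optical phonons forms the one-dimensional large polaron [1–3]. With the electron mass, the phonon frequency and $\hbar$ set to one, its Hamiltonian is

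$$H=-\tfrac12\partial_x^2+\int dk\,a_k^\dagger a_k+\sqrt{\frac{\gamma}{2\pi}}\int dk\,\big(a_ke^{ikx}+a_k^\dagger e^{-ikx}\big),\qquad \gamma=\sqrt2\,\alpha. \tag{1}$$

The ground-state energy is $E(\alpha)=-\alpha-0.0607\alpha^2+\dots$ at weak coupling and is asymptotic to the Pekar value $-\alpha^2/3$ at strong coupling [1,3].

At finite coupling the standard estimates are Feynman's upper bound $E_F$ [2,4] and its extension to arbitrary quadratic actions [5]. Ganbold [6] worked out this generalized Gaussian bound $E_0\le E_F$ for (1). Since $E_0\sim-\alpha^2/\pi$, its error grows like $\alpha^2$. The higher-order corrections in [6] are not shown to be bounds, and that paper proposes improving the lower bound as a further task.

Lower bounds have been much less accurate. The commutator method of Lieb and Yamazaki [7] loses a factor of about three at strong coupling. In three dimensions, where $E\sim-0.1085\alpha^2$, Bley and Thomas [8] proved $E\ge-\alpha-\alpha^2/4$, and Larsen [9] gave close bounds for small $\alpha$. The Pekar asymptotics is proved in three dimensions [10,11] and in one [12], and the next term is known in three [13]. These asymptotic theorems do not give a close estimate at a prescribed intermediate coupling.

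In this paper we prove

$$E\ge-\frac{\alpha^2}{3}-\frac32\quad(\alpha\ge0),\qquad\qquad E\le-\frac{\alpha^2}{3}-\frac56\quad(\alpha\ge1.9), \tag{2}$$

and, for every $\alpha>0$,

$$1.15\,E_F\le E\le E_0-\Delta<E_0\le E_F , \tag{3}$$

where $\Delta$ is given by (20). The bound $E\ge1.15E_F$ also holds for the Fröhlich polaron in two and three dimensions. All decimals in the derivations are roundings of explicit expressions.

## 2. Ground-state Path Measure

**1.** Write $f=-E$. Integrating out the phonons [4,10] gives

$$f(\alpha)=\lim_{\beta\to\infty}\frac1\beta\ln Z_\beta,\qquad Z_\beta=\langle e^{W}\rangle_0,\qquad W[x]=\frac\gamma2\int\frac{dk}{2\pi}\iint_0^\beta dt\,ds\;e^{-|t-s|}e^{ik(x_t-x_s)}.$$

Here $\langle\cdot\rangle_0$ is the Brownian average with a free end point. Each $k$ contributes a nonnegative amount to $W$. The function $f$ is convex, and it is finite [7,12].

For a process $x_t$ with stationary increments we define

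$$\langle\!\langle\varphi\rangle\!\rangle=\int_0^\infty dt\,e^{-t}\,\mathbb E\,\varphi(x_t-x_0),\qquad \hat n(k)=\langle\!\langle\cos kx\rangle\!\rangle\ge0,\qquad n=\int\frac{dk}{2\pi}\,\hat n(k),$$

and $M_1=\langle\!\langle|x|\rangle\!\rangle$, $M_2=\langle\!\langle x^2\rangle\!\rangle$. Let $h$ be the entropy per unit time of the increments relative to Brownian motion. The Gibbs inequality and Fatou's lemma give

$$f(\alpha)\ge\gamma n-h. \tag{4}$$

If $dx=dB+u_t\,dt$ with a stationary square-integrable drift, the Girsanov and innovation theorems [14] give

$$h=\tfrac12\mathbb E\,b^2,\qquad b=\mathbb E\,[\,u_0\mid x_s-x_0,\ s\le0\,]. \tag{5}$$

A Gaussian process with propagator $\widetilde D$ has increments of variance $\sigma^2(t)=\frac2\pi\int_0^\infty(1-\cos kt)\widetilde D\,dk$, and

$$n=\int_0^\infty\frac{e^{-t}\,dt}{\sqrt{2\pi}\,\sigma(t)},\qquad h=\int_0^\infty\frac{dk}{2\pi}\Big[k^2\widetilde D-1-\ln(k^2\widetilde D)\Big].$$

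The optimal propagator of [6] gives $h-\gamma n=E_0$. Feynman's $E_F$ is the minimum of $h-\gamma n$ over the subfamily

$$\sigma^2(t)=\theta^2t+(1-\theta^2)\frac{1-e^{-vt}}{v},\qquad h=\frac v4(1-\theta)^2,\qquad 0\le\theta\le1,\ v>0. \tag{6}$$

**2.** We now construct reversible processes that saturate (4). Put the electron on a ring of length $L$ and use the pair potential

$$v_c(x)=\frac1L\sum_{k\in2\pi\mathbb Z/L}\Big(1-\frac{|k|}{\Lambda}\Big)_+e^{ikx}.$$

Write $v_c(x-y)=\sum_je_j(x)e_j(y)$ with finitely many real trigonometric functions $e_j$. The regularized Hamiltonian is

$$H_c=-\tfrac12\partial_x^2-\Delta_q+q\cdot\nabla_q-\sqrt\gamma\sum_jq_je_j(x),$$

where the oscillator coordinates $q_j$ carry the standard Gaussian measure. It has compact resolvent and a unique normalized ground state $\Psi>0$, with energy $-f_c$.

The operator $-\mathcal L=-\Psi^{-1}(H_c+f_c)\Psi$ generates a stationary reversible diffusion $z_t=(x_t,q_t)$ with density $\Psi^2$. We lift $x_t$ to the real line. Its drift is $u=\partial_x\ln\Psi$, and the kinetic energy is $T=\frac12\mathbb Eu^2$. By (5), $h\le T$.

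For an odd function $\zeta$ put

$$U(x)=\int_0^x\zeta,\qquad w=\int_0^\infty dt\,e^{-t}\zeta(x_0-x_{-t}),\qquad \bar w=\mathbb E[w\mid z_0].$$

If $\zeta$ is smooth with bounded derivative, Itô's formula for $U(x_t-x_0)$ gives

$$-\mathbb E[uw]=\tfrac12\langle\!\langle\zeta'\rangle\!\rangle-\langle\!\langle U\rangle\!\rangle. \tag{7}$$

This is a path-space form of the commutator identity of [7]. For $\zeta(x)=x$, reversibility gives $\bar w=-\chi$ with $\chi=(1+\mathcal L)^{-1}u$. Hence

$$1-M_2=2\,\mathbb E[u\chi]\ge0. \tag{8}$$

**3.** We remove the regularization by letting $\Lambda\to\infty$ and $\Lambda/L\to0$.

Let $\mathbb P$ be the law of the uncoupled process on $[0,\beta]$, and let $\Phi=\sqrt\gamma\int_0^\beta\sum_jq_je_j(x)\,dt$. The process $z$ has density $\Psi(z_0)\Psi(z_\beta)e^{\Phi-\beta f_c}$ with respect to $\mathbb P$. Gaussian integration gives $\mathbb E_{\mathbb P}[e^\Phi\mid x]=e^{W_c}$, where

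$$W_c=\frac\gamma2\iint_0^\beta dt\,ds\;e^{-|t-s|}v_c(x_t-x_s).$$

Thus $e^{\Phi-W_c}\mathbb P$ is a probability measure under which $x$ is Brownian. The entropy of $z$ relative to this measure is $\mathbb EW_c-\beta f_c+\mathbb E\ln\Psi^2$, and the last term is finite by the logarithmic Sobolev inequality. Passing to the increments of $x$ can only lower relative entropy. Therefore $f_c\le\gamma\langle\!\langle v_c\rangle\!\rangle-h$.

By (8), $|\hat n'(k)|\le M_1\le1$. Comparing the Riemann sum with the integral gives $\langle\!\langle v_c\rangle\!\rangle\le n+O(\Lambda/L)$. With (4) we obtain

$$f_c\le\gamma n-h+o(1)\le f+o(1).$$

Conversely, $v_c$ is the periodization of the nonnegative Fejér kernel, so it dominates that kernel. Dropping the interaction between time blocks of length $\beta$ gives $f_c\ge\beta^{-1}\ln Z_{\beta,\Lambda}$, where $Z_{\beta,\Lambda}$ is the partition function on the line with the Fejér kernel. By monotone convergence, $Z_{\beta,\Lambda}\uparrow Z_\beta$. Hence $f_c\to f$ and $\gamma n-h\to f$.

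The straight line $\alpha'\mapsto\sqrt2\,\alpha'n-h$ lies below $f$ by (4), and in the limit it touches $f$ at $\alpha$. Next, multiply the kinetic term of $H_c$ by $s>0$. By the Rayleigh–Ritz principle the binding energy is then at least $f_c-(s-1)T$. By rescaling $x$, it converges to $f(\alpha/\sqrt s)$. These two tangency statements show that, at every $\alpha$ where $f$ is differentiable,

$$\sqrt2\,n\to f',\qquad h\to\alpha f'-f,\qquad T\to\tfrac12\alpha f'. \tag{9}$$

## 3. Three-point Inequality

From now on

$$\zeta(x)=a\,\mathrm{sgn}\,x-cx,\qquad V(x)=\frac{a^2}3-ac|x|+\frac{c^2x^2}2,$$

with constants $a,c\ge0$. For three distinct points,

$$\sum_{\rm cyclic}\zeta(y_1-y_2)\,\zeta(y_1-y_3)=\sum_{i<j}V(y_i-y_j), \tag{10}$$

as one checks by ordering the points. This identity is known from many-body systems with pair-product ground states [15]. We use it to prove

$$2\,\mathbb Ew^2+\mathbb E\bar w^2\le3\langle\!\langle V\rangle\!\rangle. \tag{11}$$

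**i.** Draw $z_0$ from the stationary law and run from it three conditionally independent copies of the process, which we call legs. A leg of type $0$ has duration zero. A leg of type $j=1,2$ has an independent random duration with density $p_j(t)=je^{-jt}$.

For legs of types $i,j,l$ with electron displacements $X,X',X''$, put

$$[i;jl]=\mathbb E\,\zeta(X-X')\zeta(X-X''),\qquad V_{ij}=\mathbb E\,V(X-X').$$

At most one leg will have type $0$, so the three displacements are almost surely distinct.

By reversibility any two legs join into one stationary path. Hence $V_{01}=\langle\!\langle V\rangle\!\rangle$. Since $p_2+p_1*p_2=2p_1$, we also have $V_{02}+V_{12}=2V_{01}$. Averaging (10) gives

$$\begin{aligned}
[1;11]&=V_{11},\\
[0;11]+2[1;01]&=2V_{01}+V_{11},\\
[0;12]+[1;02]+[2;01]&=3V_{01}.
\end{aligned} \tag{12}$$

Reversing time, and ordering the two integration times in $w^2$, we find

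$$\mathbb Ew^2=[2;01],\qquad \mathbb E\bar w^2=[0;11]. \tag{13}$$

**ii.** Let $\mathcal F_s$ be the history of $z$ up to time $s$. Put $Y^0_s=\zeta(x_s-x_0)$ and

$$Y^j_s=\int_0^\infty dt\,p_j(t)\,\mathbb E[Y^0_{s+t}\mid\mathcal F_s],\qquad j=1,2.$$

Reading the first leg backwards and using the Markov property gives

$$[0;jl]=\mathbb E\,Y_0^jY_0^l,\qquad [1;jl]=\int_0^\infty ds\,e^{-s}\,\mathbb E\,Y_s^jY_s^l .$$

In particular, the mean squares of $Y^1-Y^2$ are

$$D_i=[i;11]-2[i;12]+[i;22]\ge0,\qquad i=0,1.$$

The process $e^{-js}Y_s^j+\int_0^sp_j(t)Y_t^0\,dt$ is a square-integrable martingale. Therefore

$$dY^j=j(Y^j-Y^0)\,ds+dN^j$$

with martingales $N^j$. The matrix $G^{jl}=\int_0^\infty e^{-s}\,d\,\mathbb E[N_s^jN_s^l]$ is positive semidefinite.

Apply the product rule to $Y^jY^l$ and integrate against $e^{-s}$. Second moments grow at most polynomially in $s$, so there is no boundary term at infinity. The result is

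$$\begin{aligned}
G^{11}&=-[1;11]-[0;11]+2[1;01],\\
G^{12}&=-2[1;12]-[0;12]+[1;02]+2[1;01],\\
G^{22}&=-3[1;22]-[0;22]+4[1;02].
\end{aligned}$$

Consequently,

$$\begin{aligned}
0&\le(9G^{11}-12G^{12}+4G^{22})+4D_0+12D_1\\
&=3[1;11]-5[0;11]-6[1;01]+4[0;12]+4[1;02]\\
&=6V_{01}-2[0;11]-4[2;01],
\end{aligned}$$

where the last step uses (12). By (13), this is (11).

**iii.** Smooth $\zeta$ with a narrow Gaussian in (7) and let the width tend to zero. Since $\hat n\ge0$, the smoothed delta function contributes $n$ in the limit. Thus

$$R:=-\mathbb E[uw]=an-\frac c2-aM_1+\frac c2M_2 .$$

The variable $w$ depends only on past increments of $x$, and $u$ depends only on $z_0$. Hence $R=-\mathbb E[bw]=-\mathbb E[u\bar w]$. For any real $\lambda$,

$$\lambda R\le\tfrac32\lambda^2h+\tfrac13\mathbb Ew^2,\qquad (1-\lambda)R\le3(1-\lambda)^2T+\tfrac16\mathbb E\bar w^2 .$$

Adding these inequalities and using (11), we obtain

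$$an\le\tfrac32\lambda^2h+3(1-\lambda)^2T+\frac{a^2}6+\frac c2+\Big(1-\frac c2\Big)\Big(aM_1-\frac c2M_2\Big). \tag{14}$$

At $c=2$ both unknown moments drop out. We then choose $a=3n$ and use (9). For almost every $\alpha$ and all $\lambda$,

$$\tfrac34f'^2\le1+\tfrac32\lambda^2(\alpha f'-f)+\tfrac32(1-\lambda)^2\alpha f'. \tag{15}$$

This is a closed differential inequality for the exact energy.

## 4. Non-Gaussian Upper Bounds

**i.** Consider the optimal Gaussian process of [6]. Represent its velocity as a white noise $\eta$ passed through the Fourier multiplier $(k^2\widetilde D)^{1/2}$. Fix any $\tau>0$. The variables $\xi_j=\tau^{-1/2}\int_{j\tau}^{(j+1)\tau}\eta\,dt$ are independent standard normals.

Let $\rho_j(s,t)$ be the correlation coefficient of $\xi_j$ with $x_{s+t}-x_s$. It is a translate of

$$\rho_0(s,t)=\frac1{\sqrt\tau\,\sigma(t)}\int\frac{dk}{2\pi}\,\frac{\widetilde D(k)^{1/2}}{|k|}\,e^{iks}(e^{ikt}-1)(e^{-ik\tau}-1). \tag{16}$$

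Define

$$S=\min\Big\{1,\ \gamma\int_{-\infty}^\infty ds\int_0^\infty dt\,\frac{e^{-t}\rho_0(s,t)^4}{\sqrt{2\pi}\,\sigma(t)}\Big\}. \tag{17}$$

For $\alpha>0$ we have $S>0$, because $\rho_0$ is continuous and not identically zero.

Take $\beta=J\tau$ and multiply the Gaussian measure by

$$\prod_{j=0}^{J-1}\big(1+\varepsilon H_4(\xi_j)\big),\qquad H_4(\xi)=\xi^4-6\xi^2+3,\qquad 0\le\varepsilon\le\tfrac16 .$$

This is a probability density, since $H_4\ge-6$. Under the new measure,

$$\mathbb E\,e^{ik(x_{s+t}-x_s)}=e^{-k^2\sigma^2/2}\prod_j\big(1+\varepsilon k^4\sigma^4\rho_j^4\big)\ge e^{-k^2\sigma^2/2}\Big(1+\varepsilon k^4\sigma^4\sum_j\rho_j^4\Big). \tag{18}$$

Integration over $k,s,t$ shows that $\mathbb EW$ increases by at least $3\varepsilon J(S-o(1))$ as $J\to\infty$.

The new factor leaves the mean of every quadratic functional unchanged. This includes the logarithm of the Gaussian density relative to Wiener measure. The entropy on $[0,\beta]$ therefore increases by at most $J$ times the Gaussian average

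$$\mathbb E\big[(1+\varepsilon H_4)\ln(1+\varepsilon H_4)\big]\le\frac{12\varepsilon^2}{1-3\varepsilon}. \tag{19}$$

Here we used $\mathbb EH_4^2=24$ and $(1+y)\ln(1+y)-y\le y^2/(2+\min(y,0))$. The choice $\varepsilon=S/(8+3S)$ in the Gibbs inequality gives

$$E\le E_0-\Delta,\qquad \Delta=\frac{3S^2}{(16+6S)\,\tau}>0. \tag{20}$$

**ii.** To reach the exact strong-coupling coefficient we use a trial process of the Luttinger–Lu type [16], with a sharper estimate of its entropy. Let $r$ be the stationary solution of

$$dr=dB_1+\mu(r)\,dt,\qquad \mu(r)=-K\tanh Kr .$$

Set $x=\sqrt{1-\theta^2}\,r+\theta B_2$, where $B_2$ is an independent Brownian motion and $0\le\theta<1$. We abbreviate

$$\kappa^2=\frac{K^2}{1-\theta^2},\qquad \omega=\frac{\theta^2\kappa^2}2,\qquad \nu^2=1+\frac2{\kappa^2}+\frac23\theta^2 .$$

The density of $r$ is $\frac K2\,\mathrm{sech}^2Kr$. Hence

$$A:=-\mathbb E\mu'=2\,\mathbb E\mu^2=\tfrac23K^2,\qquad C^2:=\mathbb E\mu'^2=\tfrac8{15}K^4 .$$

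We bound $h$ by the Cramér–Rao argument of Bobrovsky and Zakai [17]. Let $\theta>0$, and let $\varphi$ be a smooth function with $\varphi(0)=0$ and $\varphi(t)=1$. Shifting $r$ by $\varphi$ and $B_2$ by $-\sqrt{1-\theta^2}\,\varphi/\theta$ leaves $x$ unchanged. Gaussian integration by parts along this shift produces

$$\Xi=\int_0^t(\dot\varphi-\mu'\varphi)\,dB_1-\frac{\sqrt{1-\theta^2}}\theta\int_0^t\dot\varphi\,dB_2 .$$

It follows that $\Xi$ is orthogonal to all functions of the path $x$ on $[0,t]$, and that $\mathbb E[\Xi\,\mu(r_t)]=-A$. Moreover,

$$\mathbb E\,\Xi^2=A+\int_0^t\big(\dot\varphi^2/\theta^2+C^2\varphi^2\big)\,ds,$$

whose minimum over $\varphi$ tends to $A+C/\theta$ as $t\to\infty$.

By the Schwarz inequality, the mean conditional variance of $\mu$ given the past of $x$ is at least $A^2/(A+C/\theta)$. Since $A/C=\sqrt{5/6}>0.9$, formula (5) gives

$$h\le\frac{\kappa^2}6P,\qquad P=(1-\theta^2)^2\,\frac{1-0.9\theta}{1+0.9\theta}. \tag{21}$$

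For $\theta=0$ this is immediate from (5).

In the variable $y=Kr$, the process $r$ is the ground-state process of the well $-\mathrm{sech}^2y$. The excited states of this well are $e^{ipy}(\tanh y-ip)/\sqrt{1+p^2}$, with relaxation rates $K^2(1+p^2)/2$. Expanding in eigenstates, we get

$$n=\kappa\int\frac{dk}{2\pi}\left\{\frac{(\pi k/2)^2}{\sinh^2(\pi k/2)}\,\frac1{1+\omega k^2}+\int\frac{dp}{2\pi}\,\frac{\pi^2k^2\,\mathrm{sech}^2[\pi(k-p)/2]}{2(1+p^2)\,[1+\omega k^2+K^2(1+p^2)/2]}\right\}.$$

For a random variable $y\ge0$, the Schwarz inequality gives

$$\Big\langle\frac1{1+y}\Big\rangle\ge1-\langle y\rangle+\frac{\langle y^2\rangle^2}{\langle y^2\rangle+\langle y^3\rangle}. \tag{22}$$

In the first term of $n$, the weight has mass $1/3$, and its normalized moments of $k^2,k^4,k^6$ are $4/5$, $16/7$, $64/5$. We apply (22) with $y=\omega k^2$.

In the second term, the probability density $\frac\pi4\mathrm{sech}^2[\pi(k-p)/2]$ has

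$$\langle k^2\rangle=p^2+\tfrac13,\qquad \langle k^4\rangle=p^4+2p^2+\tfrac7{15}\le\big(p^2+\tfrac53\big)\langle k^2\rangle .$$

Jensen's inequality with weight $k^2$ lets us replace the last bracket of the denominator by $\kappa^2(p^2+\nu^2)/2$. Integrating over $p$, we obtain

$$n\ge\frac\kappa3\,\mathcal E+\frac{1+3\nu}{3\kappa\nu(1+\nu)},\qquad \mathcal E=1-\frac45\omega+\frac{16\,\omega^2/7}{1+28\,\omega/5}. \tag{23}$$

We insert (21) and (23) in (4) at the coupling $\gamma=\kappa\nu$. Using $\alpha^2/3=\kappa^2\nu^2/6$ and the definition of $\nu$, we arrive at

$$f-\frac{\alpha^2}3\ge\frac23+\frac{\kappa^2}6\Big[1-P-2\nu(1-\mathcal E)-\frac23\theta^2\,\frac{\nu-1}{\nu+1}\Big]. \tag{24}$$

## 5. Explicit Results

**Weak coupling**

For the process of Section 2 we have $\hat n(k)=(1,(1+\mathcal L_k)^{-1}1)$, where $\mathcal L_k$ has the quadratic form $\mathbb E\big[\frac12|(\partial_x+ik)\varphi|^2+|\nabla_q\varphi|^2\big]$. Thus, for any $\varphi$ in the form domain,

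$$\hat n(k)\ge2\,\mathrm{Re}\,\mathbb E\varphi-(\varphi,(1+\mathcal L_k)\varphi).$$

Take $\varphi=(1+ik\chi/y)/y$ with $y=1+k^2/2$. We have $\mathbb E\,\partial_x\chi=-2\mathbb E[u\chi]$ and $(\chi,(y+\mathcal L)\chi)\le y\,\mathbb E[u\chi]$. With (8), these give

$$\hat n(k)\ge\frac1y+\frac{k^2(1-M_2)}{2y^3},\qquad M_1=\int\frac{dk}\pi\,\frac{1-\hat n(k)}{k^2}\le\frac{5+3M_2}{8\sqrt2}.$$

In (14) choose $\lambda=1$, $a=3\gamma/2$ and $c=9\alpha/8\le2$. Then $aM_1-cM_2/2\le15\alpha/16$. Since $\gamma n-h\to f$, we obtain

$$E\ge-\alpha-\frac{19}{128}\alpha^2,\qquad 0\le\alpha\le\frac{16}9. \tag{25}$$

For the upper bound (20), note that $k^2\widetilde D\le1$ and $k^2\widetilde D\to1$ as $\alpha\to0$ [6]. With $\tau=1$, Fatou's lemma gives

$$\liminf_{\alpha\to0}\frac S\alpha\ge\frac1{\sqrt\pi}\left[\int_0^1e^{-t}t^{3/2}\big(1-\tfrac35t\big)dt+\int_1^\infty e^{-t}t^{-5/2}\big(t-\tfrac35\big)dt\right]=0.1256\ldots$$

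So $\Delta\ge0.0029\,\alpha^2$ for small $\alpha$. For comparison, $E_0$ improves on $E_F$ by about $0.0008\,\alpha^2$ in this limit.

**Strong coupling**

Put $\lambda=2/3$ in (15) and use $\frac34f'^2\ge\alpha f'-\alpha^2/3$. The result is

$$\alpha f'+4f\le6+2\alpha^2. \tag{26}$$

The convex function $f$ is absolutely continuous. Multiplying (26) by $\alpha^3$ and integrating from zero gives $f\le\alpha^2/3+3/2$. This is the first bound in (2).

For $\theta=0$, inequality (24) reads $f\ge\alpha^2/3+2/3$ and covers all $\alpha>1$. To improve it, take $\kappa^2=5/(4\theta)$ with $0<\theta\le1/4$. Then

$$2\alpha^2=\frac5{4\theta}+2+\frac{5\theta}6,$$

which covers all $\alpha\ge1.9$. In this range $\nu\le1+5\theta/6$ and $2(1-\mathcal E)\le\theta(1-20\theta/21)$. It follows that

$$2\nu(1-\mathcal E)+\frac23\theta^2\,\frac{\nu-1}{\nu+1}\le\theta-\frac{\theta^2}9-\frac{\theta^3}2,$$

$$1-P=\frac95\theta+\theta^2\,\frac{0.38-1.8\theta-\theta^2+0.9\theta^3}{1+0.9\theta}\ge\frac95\theta-\frac{\theta^2}9-\frac{\theta^3}2 .$$

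The bracket in (24) is therefore at least $4\theta/5$, so $f\ge\alpha^2/3+5/6$. This completes the proof of (2).

The average number of virtual phonons is $N=\frac32\alpha f'-f$ [6], wherever the derivative exists. From $h\le T$ and (9) we have $\alpha f'\le2f$. Since

$$N=\tfrac76(\alpha f'-2f)+\tfrac13(\alpha f'+4f),$$

inequality (26) bounds $N$ from above. For a lower bound we combine (2) with the convexity inequality $\sqrt2\,f'(\alpha)\ge f(\alpha)-f(\alpha-\sqrt2)$. The results are

$$N\le\frac23\alpha^2+2\quad(\alpha>0),\qquad\qquad N\ge\frac23\alpha^2-\sqrt2\,\alpha-\frac56\quad(\alpha\ge1.9). \tag{27}$$

**Intermediate coupling**

Solving (15) for $f$ and maximizing over $f'$ gives a family of lower bounds. By continuity they hold for all $\alpha$:

$$E\ge-\frac2{3\lambda^2}-\frac{\alpha^2}2\Big(2\lambda+\frac1\lambda-2\Big)^2,\qquad\lambda>0. \tag{28}$$

To compare them with $E_F$ we use three choices in (6).

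First, $\theta=1$ gives $-E_F\ge\alpha$.

Second, take $v=3$ and $\theta=2/3$. The mean of $\sigma^2(t)/t$ under the density $e^{-t}/\sqrt{\pi t}$ is $22/27$. Jensen's inequality gives

$$-E_F\ge\ell(\alpha):=\sqrt{27/22}\;\alpha-\tfrac1{12}. \tag{29}$$

Third, take $v=(1-\theta^2)/\theta$ with $0<\theta\le1/3$. Then $\gamma n=\alpha I/\sqrt{\pi\theta}$, where

$$I=\sum_{j\ge0}c_j\int_0^\infty dt\,\frac{e^{-(1+jv)t}}{(1+\theta t)^{j+1/2}},\qquad c_j=4^{-j}\binom{2j}j .$$

The term $j=0$ equals $\langle(1+\theta y)^{-1}\rangle$ for $y$ with density $e^{-y}/\sqrt{\pi y}$, so (22) applies to it. Since $1+\theta t\le e^{\theta t}$, each term with $j\ge1$ is at least $c_j/(1+\theta/2+j/\theta)$. We sum these terms by Jensen's inequality with weights $c_j/j$, using

$$\sum_{j\ge1}\frac{c_j}j=2\ln2,\qquad \sum_{j\ge1}\frac{c_j}{j^2}=\frac{\pi^2}6-2\ln^22<\ln2 .$$

This gives

$$I\ge1-\frac\theta2+\frac{3\theta^2}{4+10\theta}+2\theta\Big(1-\frac\theta2\Big)\ln2\ \ge\ 1+0.79\,\theta .$$

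The couplings $\alpha=\frac12\sqrt{\pi/\theta}\,(1+0.79\theta)$ cover all $\alpha\ge1.94$. At such a coupling,

$$-E_F\ge\frac{\alpha^2}\pi+\frac{3.58+0.6241\,\theta-2\theta^2+\theta^3}4\ge\frac{\alpha^2}\pi+0.895 . \tag{30}$$

We can now verify $f\le1.15\,|E_F|$. On $[0,1]$ it follows from (25), since $19/128<0.15$. On the next two intervals a convex bound on $f$ is compared with the straight line $1.15\,\ell$, so it suffices to check the end points.

| Interval | Bound on $f$ | End values, rounded up | $1.15\,\ell$, rounded down |
|---|---|---|---|
| $[1,\ 1.3]$ | (25) | 1.149, 1.551 | 1.178, 1.560 |
| $[1.3,\ 1.94]$ | (28) with $\lambda=7/8$ | 1.545, 2.371 | 1.560, 2.375 |

For $\alpha\ge1.94$, inequality (28) with $\lambda=4/5$ gives

$$f\le\frac{25}{24}+0.36125\,\alpha^2\le1.15\Big(\frac{\alpha^2}\pi+0.895\Big).$$

Together with (30) and (20), this proves (3).

**Two and three dimensions**

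Normalize the coupling in $d$ dimensions so that $E^{(d)}=-\alpha+O(\alpha^2)$. For $d=3$ this is the usual Fröhlich constant. The Coulomb self-interaction is then the average of $W[e\cdot x]$ over unit vectors $e$, because the average of $\delta(e\cdot x)$ is $1/(2|x|)$ for $d=3$ and $1/(\pi|x|)$ for $d=2$.

We follow the entropy proof of the Brascamp–Lieb inequality [18]. The $d$-dimensional Gibbs measure on $[0,\beta]$ is a Brownian motion with an adapted drift $\mathbf b$, and its entropy is $\frac12\mathbb E\int|\mathbf b|^2dt$. The projection $e\cdot x$ has entropy at most $\frac12\mathbb E\int(e\cdot\mathbf b)^2dt$. The one-dimensional Gibbs inequality therefore gives

$$\ln Z_\beta^{(d)}(\alpha)=\Big\langle\mathbb E\,W[e\cdot x]-\frac d2\,\mathbb E\int_0^\beta(e\cdot\mathbf b)^2dt\Big\rangle_e\le d\,\ln Z_\beta(\alpha/d).$$

Thus $E^{(d)}(\alpha)\ge d\,E(\alpha/d)$. Feynman's energy obeys the same relation with equality [19]. Consequently, for all $\alpha$,

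$$1.15\,E_F^{(d)}\le E^{(d)}\le E_F^{(d)},\qquad\qquad E^{(3)}\ge-\frac{\alpha^2}9-\frac92 . \tag{31}$$

The coefficient $1/9$ is 2.4 percent above the Pekar constant $0.1085$. At $\alpha=6$, inequality (28) with $\lambda=5/6$ gives $E^{(3)}\ge-7.39$, whereas the bound of [8] is $-15$. The published Feynman and Monte Carlo values at this coupling are $-6.71$ and $-6.87$ [20].

To summarize, the energy of the one-dimensional polaron lies within $1/3$ of $-\alpha^2/3-7/6$ for every $\alpha\ge1.9$. The generalized Gaussian bound is lowered at every nonzero coupling, and both it and Feynman's bound now have a uniform error estimate. The constants $3/2$, $5/6$ and $1.15$ are not claimed to be optimal, and we have not obtained comparable bounds for the effective mass.
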